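# Heavy quark collisional energy loss in a magnetized medium at complete leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the collisional energy loss of a heavy quark (HQ) in a magnetized quark gluon plasma at complete leading order in $\alpha_s$, that is, the logarithm together with the constant under it. The HQ velocity and its angle to the field are arbitrary, all Landau levels of the light quarks are kept, and no cutoff remains. The result covers both $eB\sim T^2$ and the strong field limit $g\sqrt{eB}\ll T\ll\sqrt{eB}$. In that limit it reduces to elementary functions and one universal function of a single variable. For motion across the field the loss is of order $\alpha_s^2\,eB\ln(1/\alpha_s)$, does not depend on temperature, and survives for massless light quarks. The lowest Landau level does not suffice even for $eB\gg T^2$, because the HQ creates pairs in higher levels. For a fast HQ this process dominates and gives $-dE/dx\simeq(\sqrt3/8)\,C_F\alpha_s^2\,(p_\perp/M)\sum_f|q_fB|$. For motion along a strong field the loss is of order $\alpha_s^2T^2$ and decreases as the field grows.

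## 1 Introduction

Non-central heavy ion collisions produce magnetic fields of several $m_\pi^2$ [1]. Heavy quarks are created early, when the field is largest, so their energy loss is a natural place to look for its effects. Without a field, the collisional loss is known at complete leading order from matching hard scattering to screened soft exchange [2–4]. The same accuracy has recently been reached for the whole momentum transfer distribution [5].

Less is known in a field. Singh, Mazumder and Mishra [6] studied a HQ moving along a strong field, with the light quarks in the lowest Landau level (LLL) and soft momentum transfer. They found a field dependent loss that grows with $B$ and vanishes for massless light quarks. They left open the regime $eB\sim T^2$, where higher levels and the gluon loop matter. Later calculations for a moving HQ cover the LLL [7], weak fields [8] and all Landau levels [9]. They take the velocity parallel or perpendicular to the field, and use the hard thermal loop (HTL) propagator without matching to hard scattering. In Ref. [10] the field enters only through the Debye mass. The recent treatment of arbitrary fields in Ref. [11] concerns a static HQ.

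Closest to our approach are two LLL calculations, of static momentum diffusion by Fukushima, Hattori, Yee and Yin [12] and of jet broadening by Li, Mamo and Yee [13]. We use their power counting. The latter authors also observed that a jet crossing the field creates LLL pairs even at $T=0$. At strong coupling, a vacuum energy loss linear in $B$ was found in Ref. [14]. In QED, pair creation by a fast charge in a crossed field is a classic problem [15]. Direction dependent friction is also familiar from classical magnetized plasmas [16].

In the present work we obtain the complete leading order energy loss for any velocity and direction, with all Landau levels. The general result is the sum of Eqs. (4.3), (4.6) and (4.8), and its strong field form is Eq. (5.3). To our knowledge neither has been given before. The derivation is at the usual level of weak coupling thermal field theory. In particular, the quoted errors are power counting estimates, valid up to logarithms.

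Sec. 2 fixes the notation. Sec. 3 gives the quark spectral function and the resummed gluon propagator. In Sec. 4 we compute the quark, gluon and soft contributions and take the strong field limit. The results are discussed in Sec. 5 and summarized in Sec. 6. The appendices contain the sum over Landau levels, its limits, and the effect of a light quark mass.

## 2 Set-up

The field $\mathbf B=B\hat z$ is constant, and $b_f=|q_fB|$ for a light flavor of electric charge $q_f$. The light quarks are massless, except in Appendix C, and the chemical potentials vanish. We assume

$$g\sqrt{eB}\ll T\lesssim\sqrt{eB}\ll M, \tag{2.1}$$

and speak of a strong field when also $T\ll\sqrt{eB}$. The HQ speed $v<1$ is held fixed as $g\to0$ and $M\to\infty$. Recoil and the bending of the HQ path during a collision are then negligible.

We write $\mathbf v=(v_\perp,0,v_z)=v(\sin\theta,0,\cos\theta)$, $V^\mu=(1,\mathbf v)$ and $\gamma=(1-v^2)^{-1/2}$. In the frame boosted along $\mathbf B$ in which $v_z=0$, the speed and Lorentz factor of the HQ are

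$$u=\frac{v\sin\theta}{\sqrt{1-v^2\cos^2\theta}},\qquad \gamma_\perp=\frac1{\sqrt{1-u^2}}=\sqrt{1+\frac{p_\perp^2}{M^2}} . \tag{2.2}$$

The metric splits into $g_\parallel={\rm diag}(1,0,0,-1)$ and $g_\perp={\rm diag}(0,-1,-1,0)$. The momentum $Q=(\omega,\mathbf q)$ given to the medium obeys $Q\cdot V=0$, and

$$q_\parallel^2=\omega^2-q_z^2,\qquad q_\perp^2=q_x^2+q_y^2,\qquad K^2\equiv-Q^2=q_\perp^2-q_\parallel^2>0 . \tag{2.3}$$

The gluon and LLL contributions to the squared Debye mass $m_D^2$ are

$$m_g^2=\frac{N_cg^2T^2}{3},\qquad m_B^2=\frac{\alpha_s}{\pi}\sum_fb_f . \tag{2.4}$$

## 3 Real-time response of the medium

The sign of the retarded gluon self energy is fixed by $\Pi^{00}\to+m_D^2$ in the static limit.

### 3.1 Quark spectral function with all Landau levels

We need $\rho(Q)=2\,{\rm Im}\,V_\mu\Pi^{\mu\nu}V_\nu$ for the quark loop. It follows from the golden rule for Landau level transitions (see Ref. [17] for the photon case).

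Take $q_fB>0$; the other sign gives the same $\rho$ by charge conjugation. After a spin rotation, a quark of chirality $h=\pm1$ and longitudinal momentum $p$ has the Hamiltonian $\sigma_x\pi_x+\sigma_y\pi_y+h\sigma_zp$. Here $\pi_x+i\pi_y=\sqrt{2b_f}\,\hat a$, with $\hat a$ an oscillator lowering operator. The eigenstates are

$$\begin{pmatrix}U_+|n\rangle\\ U_-|n-1\rangle\end{pmatrix},\qquad U_+=\sqrt{\frac{1+hp/\varepsilon}{2}},\qquad U_-={\rm sgn}(\varepsilon)\sqrt{\frac{1-hp/\varepsilon}{2}}, \tag{3.1}$$

with $\varepsilon=\pm\sqrt{p^2+2nb_f}$ for $n\ge1$ and $\varepsilon=hp$ for $n=0$. Each occurs $b_f/2\pi$ times per unit area.

The HQ couples through $(1-v_\perp\sigma_x-hv_z\sigma_z)e^{i\mathbf q\cdot\mathbf x}$. The exponential sends $p$ to $p'=p+q_z$ and displaces $\hat a$ by $\zeta=(q_x+iq_y)/\sqrt{2b_f}$. It also acts unitarily on the degeneracy label, which drops out of the summed rate. The amplitude is therefore

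$$\begin{aligned}\mathcal M={}&(1-hv_z)U'_+U_+D_{n',n}+(1+hv_z)U'_-U_-D_{n'-1,n-1}\\&-v_\perp\left(U'_+U_-D_{n',n-1}+U'_-U_+D_{n'-1,n}\right),\end{aligned} \tag{3.2}$$

where primes denote the final state and

$$D_{n',n}(\zeta)=\sqrt{\frac{n!}{n'!}}\;\zeta^{n'-n}e^{-|\zeta|^2/2}L_n^{n'-n}(|\zeta|^2)\qquad(n'\ge n). \tag{3.3}$$

The remaining elements are $D_{n,n'}(\zeta)=D_{n',n}(-\zeta)^*$, and $D$ vanishes if an index is negative. Including the color factor $1/2$,

$$\rho(Q)=\alpha_s\sum_fb_f\sum_{h,n,n'}\sum_{\pm,\pm}\int dp\;\delta(\omega-\varepsilon'+\varepsilon)\,[n_F(\varepsilon)-n_F(\varepsilon')]\,|\mathcal M|^2 . \tag{3.4}$$

The signs are those of $\varepsilon$ and $\varepsilon'$ for $n,n'\geq1$. Equation (3.4) thus contains scattering off quarks, scattering off antiquarks, and pair creation.

For $n=n'=0$ the delta function does not depend on $p$, and $\int dp\,[n_F(hp)-n_F(hp+\omega)]=\omega$. One recovers the temperature independent result of Ref. [12],

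$$\rho_{00}=\alpha_s\,\omega\sum_fb_f\,e^{-q_\perp^2/2b_f}\sum_h(1-hv_z)^2\,\delta(\omega-hq_z). \tag{3.5}$$

### 3.2 Resummed gluon propagator

Let $q\ll T$. A transition between different levels then requires a quark energy of at least order $eB/q\gg T$, and is exponentially rare. The dispersive part of these transitions can be expanded in $Q$. By gauge invariance and charge conjugation it starts at order $g^2Q^2$, which is negligible.

Within one level, $\mathcal M\to1-v_zw$ with $w=p/\varepsilon$. The quarks therefore respond as classical particles moving along $\mathbf B$. Adding the gluon HTL, the soft self energy is

$$\Pi_s^{\mu\nu}=\int d\mathcal N(\mathbf w)\left[g^{\mu0}g^{\nu0}-\frac{\omega\,W^\mu W^\nu}{Q\cdot W+i0}\right],\qquad W=(1,\mathbf w), \tag{3.6}$$

where, for any function $X$,

$$\int d\mathcal N\,X(\mathbf w)=m_g^2\int\frac{d\Omega_{\hat w}}{4\pi}X(\hat{\mathbf w})+\frac{\alpha_s}{\pi}\sum_{f}b_f\sum_{n\ge0}(2-\delta_{n0})\int_{-\infty}^\infty dp\,[-n_F'(\varepsilon_n)]\,X\!\left(\frac{p\,\hat z}{\varepsilon_n}\right) \tag{3.7}$$

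and $\varepsilon_n=\sqrt{p^2+2nb_f}$. The total weight is $m_D^2$. The $n=0$ term places the weight $m_B^2/2$ at each of $\mathbf w=\pm\hat z$.

The tensor $\Pi_s$ is transverse, so it acts as a $3\times3$ matrix on the vectors orthogonal to $Q$. Since $V$ is such a vector, the resummed propagator contracted with the HQ current is gauge independent:

$$\mathcal D(Q)=V\cdot(K^2+\Pi_s)^{-1}V . \tag{3.8}$$

In a strong field $\Pi_s=m_B^2P+\Pi_g$. Here $\Pi_g$ is the gluon HTL and $P^{\mu\nu}=g_\parallel^{\mu\nu}-q_\parallel^\mu q_\parallel^\nu/q_\parallel^2$ is a projector. Neglecting $\Pi_g$,

$$\mathcal D=\frac{V^2}{K^2}-\frac{m_B^2\;V\cdot PV}{K^2(K^2+m_B^2)} . \tag{3.9}$$

The imaginary part comes entirely from the poles of $P$ at $\omega=\pm q_z$.

## 4 Formalism

The rate of one gluon exchange is $d\Gamma=g^2C_F[1+n_B(\omega)](-2\,{\rm Im}\,\mathcal D)\,d^3q/(2\pi)^3$ [2]. We weight it with $\omega/v$. As ${\rm Im}\,\mathcal D$ is odd in $Q$, the factor $1+n_B$ can be replaced by $1/2$, and

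$$-\frac{dE}{dx}=-\frac{g^2C_F}{v}\int\frac{d^3q}{(2\pi)^3}\;\omega\,{\rm Im}\,\mathcal D\,\Big|_{\omega=\mathbf v\cdot\mathbf q}. \tag{4.1}$$

Equation (3.8) may be used here only for $q\ll T$. For $q\gg m_D$ one needs the unscreened $O(g^4)$ rates instead. We combine the two regions as

$$-\frac{dE}{dx}=F_q+F_g+F_s . \tag{4.2}$$

Here $F_q$ and $F_g$ are the $O(g^4)$ losses to quarks and gluons, regulated by $1/K^4\to1/(K^2+\mu^2)^2$ with $\mu\sim m_D$. The term $F_s$ is the soft expression (4.1) minus the soft limit of $F_q+F_g$. The sum has the correct integrand in both regions. Its relative error is of order $m_D/T$.

### 4.1 Energy loss due to light quarks

At order $g^4$ the light quarks enter through a single self energy insertion, so that

$$F_q=\frac{g^2C_F}{2v}\int\frac{d^3q}{(2\pi)^3}\;\frac{\omega\,\rho(Q)}{(K^2+\mu^2)^2}, \tag{4.3}$$

with $\rho$ from Eq. (3.4). For $v<1$ the integral converges at large $q$. Scattering is cut off by the thermal distributions, and pair creation by the Gaussian in Eq. (3.3).

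### 4.2 HQ gluon scattering: $Qg\to Qg$

Hard gluons do not feel the field at this order. In the HQ rest frame their scattering is elastic. We use the known amplitude for $M\to\infty$, which includes the $s$, $t$ and $u$ channels [4]. Summed over gluon spins and colors, and regulated as above, it gives

$$\frac{d\sigma}{d\Omega}=4N_cC_F\alpha_s^2\,\frac{k^2(1+\cos^2\vartheta)}{(K^2+\mu^2)^2},\qquad K^2=2k^2(1-\cos\vartheta). \tag{4.4}$$

For $\mu\ll k$ the transport cross section is

$$\sigma_{\rm tr}=\int d\sigma\,(1-\cos\vartheta)=\frac{4\pi N_cC_F\alpha_s^2}{k^2}\left[\ln\frac{4k^2}{\mu^2}-2\right].$$

The force in this frame equals $-dE/dx$ in the plasma frame. Bose enhancement drops out, since it is symmetric in the initial and final gluon while the momentum transfer is antisymmetric. If $c$ is the cosine of the angle between $\mathbf k$ and $-\mathbf v$, the gluons have the temperature $T_c=T/[\gamma(1-vc)]$. Hence

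$$F_g=\int\frac{d^3k}{(2\pi)^3}\frac{kc\,\sigma_{\rm tr}}{e^{k/T_c}-1}=\frac{\pi N_cC_F\alpha_s^2}{3}\int_{-1}^1dc\;c\,T_c^2\left[\ln\frac{2T_c}{\mu}-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\right]. \tag{4.5}$$

The substitution $\gamma(1-vc)=e^y$, with $|y|\le\eta={\rm artanh}\,v$, makes the last integral elementary:

$$F_g=\frac{2\pi N_cC_F\alpha_s^2T^2}{3}\left\{f(v)\left[\ln\frac{2T}{\mu}-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\right]+\frac{\eta-v}{v^2}\right\},\qquad f(v)=\frac1v-\frac{1-v^2}{v^2}\,\eta . \tag{4.6}$$

### 4.3 Soft exchange

By its definition,

$$F_s=-\frac{g^2C_F}{v}\int\frac{d^3q}{(2\pi)^3}\;\omega\;{\rm Im}\;V\cdot\left[\frac1{K^2+\Pi_s}+\frac{\Pi_s}{(K^2+\mu^2)^2}\right]V . \tag{4.7}$$

The matrix $\Pi_s$ depends only on the direction $\hat{\mathbf q}$. With $x=\mathbf v\cdot\hat{\mathbf q}$ we have $q^3dq=K^2dK^2/[2(1-x^2)^2]$. Write $K^2(K^2+\Pi_s)^{-1}=1-\Pi_s(K^2+\Pi_s)^{-1}$ and drop the first term, which is real. The radial integral is then

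$$\int_0^\infty dK^2\left[\frac{K^2\,\Pi_s}{(K^2+\mu^2)^2}-\frac{\Pi_s}{K^2+\Pi_s}\right]=\Pi_s\left[\ln\frac{\Pi_s}{\mu^2}-1\right],$$

and we obtain

$$F_s=\frac{\alpha_sC_F}{4\pi^2v}\int d\Omega_{\hat q}\;\frac{x}{(1-x^2)^2}\;{\rm Im}\;V\cdot\Pi_s\left[1-\ln\frac{\Pi_s}{\mu^2}\right]V . \tag{4.8}$$

The LLL poles are handled by writing $P^{\mu\nu}=-\tilde q^\mu\tilde q^\nu/(q_\parallel^2+i\epsilon\,\omega q)$, with $\tilde q=(q_z,0,0,\omega)$. The limit $\epsilon\to0^+$ is taken after the angular integration.

The logarithm is the principal one. To see that it exists, suppose $(K^2+\Pi_s)A=0$ for some $K^2\ge0$ and $x\ne0$. Then $A^*\cdot({\rm Im}\,\Pi_s)A=0$. All particles contribute to this expression with the same sign, so $A\cdot W=0$ for every gluon velocity with $Q\cdot W=0$. These vectors $W$ span the space orthogonal to $Q$, and therefore $A=0$.

One further identity is needed. From Eq. (3.6), ${\rm Im}\,V\cdot\Pi_sV=\pi\omega\int d\mathcal N\,(V\cdot W)^2\delta(Q\cdot W)$. The conditions $Q\cdot V=Q\cdot W=0$ confine $Q$ to a spacelike plane, with Jacobian $G^{-1/2}$, where $G=(V\cdot W)^2-V^2W^2$. On this plane the average of $\omega^2$ at fixed $K$ is $K^2|\mathbf v\times\mathbf w|^2/2G$. For any function $\phi$, therefore,

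$$\frac{g^2C_F}{v}\int\frac{d^3q}{(2\pi)^3}\,\omega\,\phi(K^2)\,{\rm Im}\,V\cdot\Pi_sV=\frac{\alpha_sC_F}{4v}\int d\mathcal N\,\mathcal B\int_0^\infty dK^2\,K^2\phi(K^2), \tag{4.9}$$

$$\mathcal B(\mathbf v,\mathbf w)=\frac{(1-\mathbf v\cdot\mathbf w)^2\,|\mathbf v\times\mathbf w|^2}{\left[(\mathbf v-\mathbf w)^2-|\mathbf v\times\mathbf w|^2\right]^{3/2}} . \tag{4.10}$$

This is a component of the Beliaev–Budker collision kernel [18]. Its average over gluon directions is $vf(v)$, and its average over $\mathbf w=\pm\hat z$ is $u^2$.

Equation (4.9) shows that $F_q+F_g$ contains $-\frac{\alpha_sC_F}{4v}\ln\mu^2\int d\mathcal N\,\mathcal B$, in agreement with Eq. (4.6) for the gluons. Equation (4.8) contains the opposite term, so $\mu$ cancels in the sum.

### 4.4 Strong field limit

We now take $T\ll\sqrt{eB}$ and choose $\mu=m_B$.

**Lowest Landau level.** On the support of Eq. (3.5), $K^2=q_\perp^2$. The Gaussian can therefore be included in $\phi$ in Eq. (4.9), which gives

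$$F_q^{00}=\frac{C_F\alpha_s^2u^2}{4\pi v}\sum_fb_f\int_0^\infty\frac{t\,e^{-t/2b_f}\,dt}{(t+m_B^2)^2}=\frac{C_F\alpha_s^2u^2}{4\pi v}\sum_fb_f\left[\ln\frac{2b_f}{m_B^2}-\gamma_E-1\right], \tag{4.11}$$

up to relative corrections of order $\alpha_s$.

**Soft term.** Equation (4.8) contains $\varphi(\Pi_s)$, with $\varphi(\lambda)=\lambda[1-\ln(\lambda/m_B^2)]$. This function obeys $\varphi(0)=0$, $\varphi(m_B^2)=m_B^2$ and $\varphi'(m_B^2)=0$. At zeroth order in $\Pi_g$ we thus have $\varphi(\Pi_s)=m_B^2P$, and Eq. (4.9) gives

$$F_s=\frac{\alpha_sC_F\,m_B^2\,u^2}{4v}. \tag{4.12}$$

This cancels the $-1$ in Eq. (4.11).

Because $\varphi'(m_B^2)=0$, every term of first order in $\Pi_g$ contains the vector

$$(1-P)V=V_\perp+q_\parallel\,\frac{v_\perp q_x}{q_\parallel^2},$$

which vanishes at $\theta=0$. At small angles it is of order $v_\perp$, except in the band $|\hat q_z|\lesssim v_\perp$, whose weight $\int|x|\,d\hat q_z$ is of order $v_\perp^2$. Terms odd in $v_\perp$ cancel in the angular integral. The first order correction is thus $O(\alpha_sm_g^2\sin^2\theta)$. The second order correction at $\theta=0$ is $O(\alpha_sm_g^4/m_B^2)$.

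**Higher Landau levels.** These levels are empty, but the HQ can populate them. A pair in the levels $(n,n')$ requires $q_\parallel^2\ge2b_f(\sqrt n+\sqrt{n'})^2$. The condition $Q\cdot V=0$ allows any $q_\parallel^2\le u^2q_\perp^2$. For $u\neq0$ every channel is therefore open, at order $\alpha_s^2eB$.

At $T=0$ the power $dE/dt$ is invariant under boosts along $\mathbf B$, so it depends on the velocity only through $u$. In Appendix A we sum all channels other than $(0,0)$ and find

$$F_q^{\rm pair}=\frac{C_F\alpha_s^2u^2}{4\pi v}\,\Phi(u)\sum_fb_f , \tag{4.13}$$

$$\Phi(u)=\frac1{4u^2}\int_{-1}^1d\nu\int_0^\infty dz\left[\frac{(1-u^2)N_0\,\Theta(u^2a-c)}{a-c}+\frac{N\,(u^2a-c)_+}{2(a-c)^2}-\frac{(1-\nu^2)(u^2a-\frac12)_+}{2(a-\frac12)^2}\right]. \tag{4.14}$$

Here $\Theta$ is the step function, $(y)_+=y\,\Theta(y)$, and

$$\begin{aligned}a&=\frac{z(1-\nu^2)}4,& c&=\frac{\cosh z-\cosh\nu z}{2\sinh z},\\ N_0&=\frac{\cosh\nu z-\nu\sinh\nu z\,\coth z}{\sinh z},& N&=(1-\nu^2)\coth z-\frac{4c}{\sinh^2z}.\end{aligned} \tag{4.15}$$

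**Thermal corrections.** Up to exponentially small terms, only transitions between the LLL and a level $n\ge1$ depend on $T$. They contribute $\int d\varepsilon\,n_F(\varepsilon)H(\varepsilon)$, where $\varepsilon$ is the energy of the LLL state.

Using the delta function in Eq. (3.4) to fix $q_x$ shows that $H$ is smooth near $\varepsilon=0$, with $\sqrt{eB}$ as its only scale. The Sommerfeld expansion then gives the correction $\pi^2T^2H'(0)/6=O(\alpha_s^2T^2)$. As $u\to0$ it vanishes exponentially, because the threshold forces $q_\perp^2\geq2b_f/u^2$.

## 5 Results and discussion

### 5.1 Arbitrary $eB/T^2$

Throughout the range (2.1), the leading order energy loss is the sum of Eqs. (4.3), (4.6) and (4.8). It involves only convergent sums and integrals of known functions. For $eB\sim T^2$ its logarithmic term is

$$-\frac{dE}{dx}\simeq\frac{\alpha_sC_F}{4v}\,\ln\frac1{\alpha_s}\int d\mathcal N(\mathbf w)\,\mathcal B(\mathbf v,\mathbf w). \tag{5.1}$$

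If $d\mathcal N$ is replaced by an isotropic distribution of massless particles, this becomes the Braaten–Thoma logarithm [2].

For $\theta\to0$ and $\mathbf w=w\hat z$ one has $\mathcal B\to2v^2(1-v^2)\delta(w-v)$. Only quarks moving together with the HQ then contribute, and

$$-\frac{dE}{dx}\bigg|_{\theta=0}\simeq\frac{\alpha_sC_F}{4}\ln\frac1{\alpha_s}\left\{m_g^2f(v)+\frac{4\alpha_sv}{\pi}\sum_fb_f\sum_{n\ge1}E_n\,[-n_F'(E_n)]\right\},\qquad E_n=\gamma\sqrt{2nb_f}. \tag{5.2}$$

The LLL is absent from this sum. Along the field, the quark logarithm comes entirely from the higher levels.

### 5.2 Strong field

Adding Eqs. (4.6) and (4.11)–(4.13), we obtain

$$\boxed{\begin{aligned}-\frac{dE}{dx}={}&\frac{C_F\alpha_s^2}{4\pi}\,\frac{v\sin^2\theta}{1-v^2\cos^2\theta}\sum_f|q_fB|\left[\ln\frac{2|q_fB|}{m_B^2}-\gamma_E+\Phi(u)\right]\\&+\frac{2\pi N_cC_F\alpha_s^2T^2}{3}\left\{f(v)\left[\ln\frac{2T}{m_B}-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\right]+\frac{{\rm artanh}\,v-v}{v^2}\right\}.\end{aligned}} \tag{5.3}$$

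The omitted terms of order $\alpha_s^2T^2$ carry a factor $\sin^2\theta$, so they are always small compared with the first line. The relative error of Eq. (5.3) is therefore $O(T^2/eB)+O(m_B/T)$, uniformly in $\theta$.

**Motion across the field.** The first line dominates for $\sin\theta\gg T/\sqrt{eB}$ and contains no temperature. The loss across the field exceeds that along it by a factor of order $eB/T^2$. A field dependent Debye mass in an isotropic formula [10] cannot describe this.

The function $\Phi$ is positive, being a sum of transition rates. Appendix B gives its limits,

$$\Phi(u)\simeq2u^2e^{-1/u^2}\quad(u\to0),\qquad\Phi(u)=\frac{\sqrt3\,\pi}{2}\gamma_\perp+O(\ln\gamma_\perp)\quad(u\to1). \tag{5.4}$$

The LLL approximation is thus very accurate for small $u$. For $u$ of order one it misses part of the constant under the logarithm, however large $eB/T^2$ is. For $\gamma_\perp\gg\ln(1/\alpha_s)$ it misses the leading term, which is

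$$-\frac{dE}{dx}\simeq\frac{\sqrt3}{8}\,C_F\alpha_s^2\,\frac{p_\perp}{M}\sum_f|q_fB| . \tag{5.5}$$

This linear growth contrasts with the logarithmic energy dependence at $B=0$. The typical virtuality is $K^2\sim\gamma_\perp eB$, so the neglect of recoil requires $\gamma_\perp eB\ll M^2$.

**Motion along the field.** At $\theta=0$ only the second line of Eq. (5.3) survives. At fixed coupling it decreases with the field:

$$\frac{\partial}{\partial\ln B}\left(-\frac{dE}{dx}\right)=-\frac{\pi}{3}N_cC_F\alpha_s^2T^2f(v)<0 .$$

Massless LLL quarks cannot absorb a transfer with $\omega=vq_z$, but they still screen the exchange with gluons.

This differs from the conclusion of Ref. [6]. That work retains the thermal part of the LLL self energy, which is proportional to the squared light quark mass $m_f^2$. The term $m_B^2P$ is independent of $T$, survives at $m_f=0$, and controls the screening. For $m_f\ll m_B$, the process $Qq\to Qq$ of Ref. [6] adds (Appendix C)

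$$F_m=\frac{C_F\alpha_s^2\,\gamma v}{4\,T\,m_B}\sum_f|q_fB|\,m_f^2 . \tag{5.6}$$

The parameters used in Ref. [6] correspond to $eB/T^2=1.6$. Such fields call for the general result (4.2), in which the higher levels are thermally populated.

### 5.3 Comparison with known limits

For small $v$, the Einstein relation gives $\kappa=(2T/v)(-dE/dx)$. The second line of Eq. (5.3) then yields

$$\kappa=\frac{8\pi}{9}N_cC_F\alpha_s^2T^3\left[\ln\frac{2T}{m_B}+\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\right].$$

This is the known gluon contribution [4], with $m_B$ as the screening mass. The first line reproduces the logarithm in the coefficient $\kappa_\perp$ of Ref. [12].

The constant under that logarithm needs a comment. References [12, 13] use an LLL spectral function with the denominator $(q_\perp^2+m_B^2)^2$. Equation (3.9) gives $q_\perp^2(q_\perp^2+m_B^2)$ instead, and Eq. (4.12) is the difference.

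The form (3.9) can be tested independently. For a lightlike path, causality relates the soft collision kernel to the difference of the static magnetic and electric propagators [19]. For $\mathbf v=\hat x$, Eq. (3.9) gives

$$\int\frac{dq_x}{2\pi}\,\frac{-2\,{\rm Im}\,\mathcal D}{\omega}=\frac1{K^2}-\frac1{K^2+m_B^2},\qquad K^2=q_y^2+q_z^2,$$

as required. The squared denominator fails this test.

The squared denominator does arise if the delta function in Eq. (3.5) is given a width and $\omega$ is sent to zero first. With a width of order $g^2T$, this is appropriate for $u\,m_B\ll g^2T$, which includes the static problem of Ref. [12]. At fixed $v$, the first line of Eq. (5.3) is negligible in that range of $u$.

## 6 Summary and conclusion

We have computed the HQ collisional energy loss in a magnetized plasma at complete leading order, for arbitrary velocity and direction and with all Landau levels. The result covers the regime $eB\sim T^2$ left open in Ref. [6]. In a strong field it takes the form (5.3). Across the field the loss is independent of temperature, and pair creation in higher levels makes it grow linearly with $p_\perp/M$. Along the field it is smaller by a factor of order $T^2/eB$ and falls as $B$ increases.

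The calculation assumes weak coupling, a constant field and a very heavy quark. These conditions are at best marginally met in heavy ion collisions. The limit $B\to0$ is not covered, since Eq. (3.6) needs the Larmor radius of a thermal quark to be shorter than the screening length. Radiative losses are also not included. Among them is synchrotron emission of gluons [20], of order $\alpha_s\gamma^2(eB)^2/M^2$, which must be added at finite $M$. A numerical evaluation of Eq. (4.2) at intermediate fields is left for future work.

## A Gluon self energy and the sum over Landau levels

We consider one flavor at $T=0$, in the frame where $\mathbf v=u\hat x$. Write $b=b_f$, $s=q_\parallel^2$ and $t=q_\perp^2$. The one loop self energy follows from the QED result [21] with $\alpha\to\alpha_s/2$:

$$\Pi^{\mu\nu}=-\chi_0\,(Q^2g^{\mu\nu}-Q^\mu Q^\nu)-\chi_1\,(s\,g_\parallel^{\mu\nu}-q_\parallel^\mu q_\parallel^\nu)+\chi_2\,(t\,g_\perp^{\mu\nu}+q_\perp^\mu q_\perp^\nu). \tag{A.1}$$

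For $s<0$, and up to a constant counterterm in $\chi_0$,

$$\chi_i(s,t)=\frac{\alpha_s}{8\pi}\int_{-1}^1d\nu\int_0^\infty dz\;N_i\;e^{(as-ct)/b}. \tag{A.2}$$

Here $N_1=(1-\nu^2)\coth z-N_0$ and $N_2=4c/\sinh^2z-N_0$, with $a$, $c$ and $N_0$ as in Eq. (4.15). Note that $N_1-N_2=N$.

The $(0,0)$ channel is obtained by setting $N_1\to1-\nu^2$, $N_0,N_2\to0$ and $c\to1/2$. This gives $\chi_1=-\alpha_sb\,e^{-t/2b}/\pi s$, in agreement with Eq. (3.5). We subtract this term everywhere below. The remainder has a cut for $s\ge2b$, and the regulator $\mu$ can be dropped.

Contracting Eq. (A.1) with $V$ gives

$$V\cdot\Pi V=(1-u^2)(t-s)\chi_0+q_z^2\chi_1-u^2q_y^2\chi_2 . \tag{A.3}$$

At fixed $s>0$ and $t$ we have $q_z^2=u^2q_x^2-s$ and $q_y^2=t-q_x^2$. The phase space is

$$\int d^3q\,|q_x|\;\delta(q_\parallel^2-s)\,\delta(q_\perp^2-t)=\int_{s/u^2}^{t}\frac{dq_x^2}{\sqrt{(u^2q_x^2-s)(t-q_x^2)}}=\frac\pi u\,\Theta(u^2t-s). \tag{A.4}$$

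The weight is symmetric about the midpoint of the interval. Both $q_z^2$ and $u^2q_y^2$ therefore average to $(u^2t-s)/2$. With $s=\lambda t$, Eq. (4.3) becomes, in this frame,

$$F=\frac{\alpha_sC_F}{2\pi u}\int_0^{u^2}d\lambda\left[\frac{1-u^2}{1-\lambda}\,\sigma_0+\frac{u^2-\lambda}{2(1-\lambda)^2}\,(\sigma_1-\sigma_2)\right],\qquad\sigma_i(\lambda)=\int_0^\infty dt\;{\rm Im}\,\chi_i(\lambda t,t), \tag{A.5}$$

where the imaginary part is taken above the cut.

Equation (A.2) does not converge on the cut, so we determine $\sigma_i$ from $\lambda<0$. At fixed $t$, the dispersion relation in $s$ gives

$$\partial_\lambda\chi_i(\lambda t,t)=\int_0^\infty\frac{d\lambda'}{\pi}\,\frac{{\rm Im}\,\chi_i(\lambda't,t)}{(\lambda'-\lambda)^2}.$$

The derivative removes the counterterm. Multiply by $e^{-\delta t/b}$, with $\delta>0$, and integrate over $t$. The right side becomes the same transform of a damped $\sigma_i$. By Eq. (A.2), the left side becomes

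$$\frac{\alpha_sb}{8\pi}\int d\nu\,dz\,\frac{aN_i}{(c+\delta-\lambda a)^2}=\frac{\alpha_sb}{8\pi}\int_0^\infty\frac{d\lambda'}{(\lambda'-\lambda)^2}\int d\nu\,dz\;N_i\,\delta(c+\delta-\lambda'a). \tag{A.6}$$

Both sides are analytic in $\lambda$ away from the positive axis, so their discontinuities agree. For $\lambda\le u^2<1$ the $t$ integral in Eq. (A.5) converges without damping. We may then remove the damping and obtain

$$\sigma_i(\lambda)=\frac{\alpha_sb}{8}\int d\nu\,dz\;N_i\;\delta(c-\lambda a), \tag{A.7}$$

with the $(0,0)$ subtraction understood.

Inserting this into Eq. (A.5) gives $F=C_F\alpha_s^2\,b\,u\,\Phi(u)/4\pi$, with $\Phi$ as in Eq. (4.14). The last term there is the subtraction, which makes the integral converge at large $z$. The invariant power is $uF$. Dividing it by $v$ gives Eq. (4.13).

## B Limits of $\Phi(u)$

**Small $u$.** Let $\xi=t/2b$. Consider a transition from the LLL to a positive energy state of level $n$. For it $\varepsilon'-hp'=\omega-hq_z$ and $U'_+/U'_-=\sqrt{2nb}/(\omega-hq_z)$. The initial state is filled if $s>2nb$. For $\omega>0$, Eqs. (3.2)–(3.4) give

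$$\rho_{0n}=\frac{\alpha_sb}{2}\,\frac{\xi^{n-1}e^{-\xi}}{(n-1)!}\,\Theta(s-2nb)\sum_h\left|\frac{q_x+iq_y}{\omega-hq_z}-u\right|^2 . \tag{B.1}$$

The channel $(n,0)$ contributes equally. Using $\omega=uq_x$, the sum over $h$ is

$$\frac2s\left[t-2s+u^2s+\frac{2q_z^2(t-s)}{s}\right].$$

This provides a check on Eqs. (A.1) and (A.2). Their $(0,n)$ part is the term proportional to $e^{-nz(1-\nu)}$ at large $z(1+\nu)$. Integrating it over $z$ and $\nu$ gives

$${\rm Im}\,\chi_0=-{\rm Im}\,\chi_2=\frac{\alpha_sb}{2s}\,\frac{\xi^{n-1}e^{-\xi}}{(n-1)!}\,\Theta(s-2nb),\qquad{\rm Im}\,\chi_1=\left(\frac{2t}{s}-1\right){\rm Im}\,\chi_0 .$$

Substitution in Eq. (A.3) reproduces Eq. (B.1).

From Eq. (A.5), the two $n=1$ channels contribute

$$\Phi_1(u)=\frac2{u^2}\int_0^{u^2}\frac{d\lambda}{\lambda}\,E_1\!\left(\frac1\lambda\right)\left[\frac{1-u^2}{1-\lambda}+\frac{u^2-\lambda}{\lambda(1-\lambda)^2}\right], \tag{B.2}$$

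where $E_1$ is the exponential integral. This is a lower bound on $\Phi$ for all $u$. For small $u$ we use $E_1(1/\lambda)\simeq\lambda e^{-1/\lambda}$ and find $\Phi_1=2u^2e^{-1/u^2}[1+O(u^2)]$. All other channels require $\xi\ge2/u^2$ and are exponentially smaller.

**Large $\gamma_\perp$.** For small $z$,

$$y\equiv1-\frac ca\simeq\frac{z^2(1-\nu^2)}{12},\qquad N_0\simeq\frac{1-\nu^2}{z},\qquad N\simeq\frac{(9-\nu^2)\,y}{z}.$$

The step function in Eq. (4.14) imposes $y>\gamma_\perp^{-2}$. This means $z>z_0$, with $z_0=\gamma_\perp^{-1}\sqrt{12/(1-\nu^2)}$. The integral is dominated by $z\sim z_0$:

$$\begin{aligned}\Phi&\simeq\int_{-1}^1\frac{d\nu}{1-\nu^2}\int_{z_0}^\infty\frac{dz}{z^2}\left[(1-\nu^2)\frac{z_0^2}{z^2}+\frac{9-\nu^2}{2}\left(1-\frac{z_0^2}{z^2}\right)\right]\\&=\frac{\gamma_\perp}{3\sqrt{12}}\int_{-1}^1d\nu\,\frac{10-2\nu^2}{\sqrt{1-\nu^2}}=\frac{\sqrt3\,\pi}{2}\,\gamma_\perp .\end{aligned} \tag{B.3}$$

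The higher terms in $z$ and the region $z\gtrsim1$ are singular only as $\int d\nu/(1-\nu^2)$, cut off at $1-\nu^2\sim\gamma_\perp^{-2}$. The subtraction term is only logarithmically singular at $a=1/2$. Together they contribute $O(\ln\gamma_\perp)$.

## C Light quark mass at $\theta=0$

In the HQ rest frame, an LLL quark of energy $\varepsilon_k=\sqrt{k^2+m_f^2}$ can exchange longitudinal momentum only by reflection, $k\to-k$. The squared spinor overlap is $m_f^2/\varepsilon_k^2$, the density of final states gives a factor $\varepsilon_k/k$, and the transfer is $2k$. Since $PV=V$ at $\theta=0$, Eq. (3.9) reduces to Yukawa exchange of mass $m_B$. Summing over quarks and antiquarks,

$$F_m=g^4C_F\sum_f\frac{b_f}{2\pi}\int\frac{d^2q_\perp}{(2\pi)^2}\int_0^\infty\frac{dk}{2\pi}\,\frac{2m_f^2}{\varepsilon_k}\;\frac{n_F\big(\gamma(\varepsilon_k-vk)\big)-n_F\big(\gamma(\varepsilon_k+vk)\big)}{(q_\perp^2+4k^2+m_B^2)^2}. \tag{C.1}$$

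For $m_f\ll m_B\ll T$ the integral is dominated by $k\sim q_\perp\sim m_B$, which is why the LLL Gaussian has been omitted. In this region $\varepsilon_k\simeq k$ and the difference of distributions is $\gamma vk/2T$. The remaining integral is $\int_0^\infty dk/(4k^2+m_B^2)=\pi/4m_B$, which gives Eq. (5.6). For small $v$ this has the scaling $\kappa_\parallel\propto\alpha_s(\alpha_seB)^{1/2}m_f^2$ found in Ref. [12].
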